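\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{thm1}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\pa}{\mathfrak{p}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\inv}{^{-1}}
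\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Restricted subalgebras of Kac--Moody algebras]{Closed sets of real roots and restricted subalgebras of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field of large characteristic, every finite-dimensional restricted subalgebra of a symmetrisable Kac--Moody algebra is conjugate into the subalgebra attached to a finite closed set of real roots. This yields the Peterson--Kac conjugacy theorem in large characteristic. For one-dimensional subalgebras, we prove the result in all types and all positive characteristics. We deduce a Godement criterion for lattices in maximal Kac--Moody groups of compact hyperbolic type.
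\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p>0$ and let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix. Tits' integral form \cite{Tits} of the complex Kac--Moody algebra of $A$ gives a Lie algebra
$$\g=\h\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha$$
over $k$, on which the minimal Kac--Moody group $G$ over $k$ acts. This Lie algebra is \emph{restricted}: it carries a $p$-th power map $x\mapsto x^{[p]}$. A root vector attached to a \emph{real} root satisfies $x^{[p]}=0$ and integrates to a subgroup of $G$. Much less is known about \emph{imaginary} root vectors. Over $\Cb$ they are studied using $\mathfrak{sl}_2$-theory and a positive definite Hermitian form (see \cite{Kac,Mar}), and neither tool survives reduction modulo $p$.

Caprace and Marquis \cite{CM} showed that a \emph{closed} set $\Psi$ of real roots is the union of a finite root system and an ideal spanning a nilpotent subalgebra. When $\Psi$ is finite, the sum of $\h$ and $\g_\Psi:=\bigoplus_{\alpha\in\Psi}\g_\alpha$ is a finite-dimensional restricted subalgebra of $\g$. We prove that these subalgebras account for all the others, with no grading assumption.

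\begin{thm}
Let $k$ be perfect and let $\s$ be a finite-dimensional restricted subalgebra of $\g$. Assume that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\dim\s\leq 1$;
\item $A$ is symmetrisable and $p\geq p_0$, where $p_0$ is a constant depending only on $A$.
\end{enumerate}
Then $\Ad(g)\s\subseteq\h\oplus\g_\Psi$ for some $g\in G$ and some finite closed set $\Psi$ of real roots.
\end{thm}

In (b), neither $\dim\s$ nor the heights of the roots involved in $\s$ are bounded in terms of $p$. The statement is therefore not a formal consequence of its analogue in characteristic $0$.

A \emph{torus} of $\g$ is an abelian restricted subalgebra in which each element $x$ lies in the span of $x^{[p]},x^{[p]^2},\dots$.

\begin{cor}\label{cor:conj}
Let $k$ be perfect.
\begin{enumerate}
\item Every $x\in\g$ with $x^{[p]}=0$ is $G$-conjugate into $\g_\Psi$ for some nilpotent set $\Psi$ of real roots. Under {\rm(b)}, the same holds whenever $x^{[p]^n}=0$ for some $n$.
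\item Assume {\rm(b)} and let $k$ be algebraically closed. Then every torus of $\g$ is $G$-conjugate into $\h$. In particular, all maximal tori of $\g$ are conjugate.
\end{enumerate}
\end{cor}

The method also controls torsion in the \emph{maximal Kac--Moody group} $\widehat G=\mathfrak G^{pma}(k)$ of Mathieu and Rousseau \cite{Mat89,Rou}. The next result holds for all $p$, and $A$ need not be symmetrisable.

\begin{thm1}\label{thm:groups}
Assume that $A$ is not of finite type.
\begin{enumerate}
\item The subgroup of $\widehat G$ attached to the positive imaginary roots is torsion-free.
\item Let $k$ be finite and let $u\in\widehat G$ have order $p$. Then the closure of the conjugacy class of $u$ meets the unipotent radical of a non-spherical standard parabolic subgroup.
\item Let $k$ be finite, and assume that all proper principal submatrices of $A$ are of finite type. Then a lattice in $\widehat G$ is cocompact if and only if it has no element of order $p$.
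\end{enumerate}
\end{thm1}

In characteristic $0$ and for $A$ symmetrisable, the counterpart of Corollary~\ref{cor:conj}(2) is the conjugacy theorem of Peterson and Kac \cite{PK} (see also \cite{CEGP} for affine type). The counterpart of the Main Theorem is their description of $\ad$-locally finite subalgebras \cite[Theorem~3]{KP}. The difficulty in characteristic $p$ is that a restricted subalgebra only integrates to an infinitesimal group, to which the fixed point theorems of Borel and of Bruhat--Tits do not apply. Even in finite type, a nil subalgebra need not lie in a Borel subalgebra when $p$ is small \cite{LMT}. Some condition on $p$ is indeed needed in (b), see Remark~\ref{rem:example}. We do not optimise $p_0$, and we do not know whether symmetrisability can be dropped there.

Capdeboscq and Thomas conjectured that cocompact lattices in complete Kac--Moody groups of rank $2$ have no $p$-torsion \cite[Conjecture~1]{CT}. The corresponding statement for the locally pro-$p$ completion in rank $2$, with $|a_{12}|,|a_{21}|\geq2$, was proved in \cite{CHR}. Theorem~\ref{thm:groups}(3) proves it for the Mathieu--Rousseau completion, in rank $2$ and in all compact hyperbolic types. The original conjecture concerns the geometric completion, and we do not settle it, since torsion elements need not lift from there. In affine type, Theorem~\ref{thm:groups}(2) is closely related to Gille's theorem on unipotent elements \cite{Gille}.

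The proofs rest on a fixed point theorem for a homogeneous element $x$ with $x^{[p]}=0$ (Proposition~\ref{prop:fixed}). As in Smith theory, we play the periodic cohomology of $k[x]/(x^p)$ against the acyclicity of the flag variety. The latter has infinite dimension, so we replace the usual dimension bound by a comparison of weights. These grow linearly in the periodic cohomology, but faster than linearly along the Birkhoff stratification. The local cohomology computation behind this is due to Kempf \cite{KeC} (see also \cite[Chapter~IX]{Kumar} and \cite{Tel}). We then pass to arbitrary elements by optimising a filtration, in the manner of Kempf \cite{KeI} and Moy--Prasad \cite{MP}.

\section{Preliminaries}

\subsection{Roots}
We use the standard facts of \cite[Chapters~1--5]{Kac}.

Fix a lattice $\h_\Zb$ of finite rank, elements $\alpha_i^\vee$ ($i\in I$) forming part of a basis of $\h_\Zb$, and linearly independent $\alpha_i\in\h_\Zb^*$ with $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. Let $\g(A)$ be the complex Lie algebra generated by $\h_\Zb\otimes\Cb$ and $e_i,f_i$ ($i\in I$), subject to the Chevalley--Serre relations. We write $Q$ for its root lattice, $Q_+:=\sum_i\Nb\alpha_i$, $\Delta=\Delta_+\cup\Delta_-$ for its roots, and $\Wc$ for its Weyl group, with length function $\ell$ and Bruhat order $\leq$. The set $\Delta_+^{im}$ of positive imaginary roots is $\Wc$-stable. For $J\subseteq I$, let $\Delta_J$ and $\Wc_J$ be the root system and the Weyl group of the submatrix $A_J$. We call $J$ {\bf spherical} if $A_J$ is of finite type or, equivalently, if $\Delta_J$ contains no imaginary root.

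As in \cite{CM}, a set $\Psi\subseteq\Delta$ is {\bf closed} if $(\Psi+\Psi)\cap\Delta\subseteq\Psi$, and $\overline\Psi$ denotes the least closed set containing $\Psi$. We call $\Psi$ {\bf prenilpotent} if it lies in some $v\Delta_+\cap w\Delta_-$ with $v,w\in\Wc$, and {\bf nilpotent} if it is also closed. Each $v\Delta_+\cap w\Delta_-$ is a finite closed set of real roots, so the closure of a prenilpotent set is nilpotent.

A linear form $\lambda\colon Q\to\Rb$ is {\bf dominant} if $\lambda(\alpha_i)\geq0$ for all $i$. We then set $J_\lambda:=\{i\mid\lambda(\alpha_i)=0\}$, and call $\lambda$ {\bf spherical} if $J_\lambda$ is. For a $Q$-graded space $V$, we write $V_{\lambda=d}$ for the sum of the $V_\beta$ with $\lambda(\beta)=d$, and call $d$ its {\bf $\lambda$-degree}. The {\bf support} $\supp(Y)$ of an element or subset $Y$ of $V$ is the set of $\beta\in Q$ in which it has a nonzero component.

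For $v\in\Wc$, let $\sigma_v$ be the sum of the $\ell(v)$ roots in $\Delta_+\cap v\Delta_-$. For $\lambda$ dominant, set
$$h_\lambda(n):=\inf\{\lambda(\sigma_v)\mid \ell(v)>n\}\in[0,\infty].$$

\begin{lem}\label{lem:growth}
Let $\lambda$ be spherical. For each $r$, only finitely many roots satisfy $|\lambda(\alpha)|\leq r$. Consequently $h_\lambda(n)/n\to\infty$.
\end{lem}
\begin{proof}
Set $J:=J_\lambda$. The group $\Wc_J$ preserves $\Delta_+\setminus\Delta_J$, so on that set we have $\height(\alpha)\leq\sum_{v\in\Wc_J}\height(v\alpha)$. The right-hand side is a linear form in $\alpha$ vanishing at $\alpha_j$ for $j\in J$. It is therefore bounded on $Q_+$ by a multiple of $\lambda$. This gives the first claim. The second follows because $\sigma_v$ is a sum of $\ell(v)$ distinct positive roots.
\end{proof}

\subsection{Kac--Moody algebras and groups over $k$}\label{ss:groups}
The following material can be found in \cite[\S\S 1--3]{Rou} and \cite[Chapters~7--8]{book}.

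Let $\Uc_\Zb$ be the subring of the enveloping algebra of $\g(A)$ generated by the divided powers $e_i^{(n)},f_i^{(n)}$ and the binomials $\binom hn$ with $h\in\h_\Zb$. Set
$$\Uc:=\Uc_\Zb\otimes k\qquad\text{and}\qquad\g:=(\g(A)\cap\Uc_\Zb)\otimes k.$$
Then $\Uc$ is a $Q$-graded Hopf algebra, $\g$ is its space of primitive elements, and $x^{[p]}$ is the power $x^p$ computed in $\Uc$. For a real root $\alpha$ we have $\g_\alpha=ke_\alpha$, with $e_\alpha^p=0$ and $[e_\alpha,e_{-\alpha}]=\pm\alpha^\vee$. We set
$$\n^\pm:=\g_{\Delta_\pm},\qquad\bo^\pm:=\h\oplus\n^\pm,\qquad\lv_J:=\h\oplus\g_{\Delta_J},\qquad\pa_J^\pm:=\lv_J+\n^\pm.$$
The {\bf Chevalley involution} $\omega$ exchanges the two signs.

The {\bf minimal Kac--Moody group} $G$ is generated by the split torus $T$ with cocharacter lattice $\h_\Zb$ and by root elements $x_\alpha(t)$, for $\alpha$ real and $t\in k$. It acts on the Hopf algebra $\Uc$, and hence on $\g$, by an action $\Ad$. Let $B^\pm=TU^\pm$ be its standard Borel subgroups, and let $\dot w\in G$ be a lift of $w\in\Wc$. We have the {\bf Birkhoff decomposition} $G=\bigsqcup_wB^-\dot wB^+$, and
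\begin{equation}\label{eq:birkhoff}
\dot vB^-B^+\subseteq\bigcup_{v'\leq v}B^-\dot v'B^+.
\end{equation}
Let $G_J$ be generated by $T$ and the $x_\alpha(t)$ with $\alpha\in\Delta_J$. If $J=J_\lambda$, then $G_J$ preserves $\lambda$-degrees. If moreover $J$ is spherical, then $G_J=L_J(k)$ for a split reductive group $L_J$ with Lie algebra $\lv_J$, and each $\g_{\lambda=d}$ is a finite-dimensional rational $L_J$-module.

A closed set $\Psi$ contained in some $w\Delta_\pm$ defines a graded Hopf subalgebra $\Uc(\Psi)$ of $\Uc$. It is the reduction of the intersection of $\Uc_\Zb$ with the enveloping algebra of $\g(A)_\Psi$, and its space of primitive elements is $\g_\Psi$. Its graded dual is the coordinate ring of a group scheme $\Uf_\Psi$. Thus $\Uf_\Psi(k)$ consists of the group-like elements $u=1+\sum_{\beta\neq0}u_\beta$ of $\prod_\beta\Uc(\Psi)_\beta$. If $\Psi$ is the disjoint union of closed sets $\Psi_1$ and $\Psi_2$, then multiplication is an isomorphism of schemes
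\begin{equation}\label{eq:product}
\Uf_{\Psi_1}\times\Uf_{\Psi_2}\to\Uf_\Psi.
\end{equation}
If $\Psi$ is nilpotent, then $\Uf_\Psi$ is the unipotent algebraic group whose points are the products of the elements $x_\alpha(t)=\sum_nt^ne_\alpha^{(n)}$, $\alpha\in\Psi$. In that case $\Uf_\Psi(k)\subseteq G$.

\subsection{Schubert varieties}\label{ss:schubert}
From here to the end of Section~\ref{sec:commuting}, the field $k$ is algebraically closed.

Choose $\Lambda\in\h_\Zb^*$ with $\la\Lambda,\alpha_i^\vee\ra=1$ for all $i$. For $j\in\Nb$, let $\xi_j$ be a highest weight vector of the maximal integrable $\g(A)$-module of highest weight $j\Lambda$, and set $V_j:=\Uc_\Zb\xi_j\otimes k$. The map
\begin{equation}\label{eq:weyl}
\Uc(\Delta_-)\to V_j,\qquad u\mapsto u\xi_j
\end{equation}
is surjective, and it is bijective in any given degree once $j$ is large. The maps $V_{i+j}\to V_i\otimes V_j$ sending $\xi_{i+j}$ to $\xi_i\otimes\xi_j$ make the sum $R:=\bigoplus_jV_j^*$ of graded duals into a commutative graded algebra, on which $\g$ acts by derivations. We view $gB^+\in G/B^+$ as the point of $\Proj R$ given by evaluation at the vectors $g\xi_j$.

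The {\bf Demazure modules} $V_j(w):=\Uc(\Delta_+)\dot w\xi_j$ increase with $w$. For the simple reflection $r_i$, we have $f_i^{(n)}V_j(w)\subseteq V_j(\max\{w,r_iw\})$. The {\bf Schubert variety} $X_w$ is the closed subscheme $\Proj\bigoplus_jV_j(w)^*$ of $\Proj R$.

We need the following theorem of Mathieu, valid for all $A$ and in all characteristics (\cite[Th\'eor\`eme~3]{Mat88} and \cite{Mat89}; see \cite[\S1]{Kato} for this formulation). The scheme $X_w$ is a projective variety with set of $k$-points $\bigcup_{v\leq w}B^+\dot vB^+/B^+$, and
\begin{equation}\label{eq:mathieu}
H^0(X_w,\Oc)=k,\qquad H^i(X_w,\Oc)=0\quad(i>0).
\end{equation}

\section{Truncated Schubert varieties}

For $v\in\Wc$, let $\pi_v\in V_1^*$ be the coordinate of the extremal vector $\dot v\xi_1$, and let $\Omega_v\subseteq\Proj R$ be the affine open set where $\pi_v\neq0$. By \eqref{eq:weyl}, sending $f/\pi_1^j$ to the linear form $u\mapsto f(u\xi_j)$ identifies $\Oc(\Omega_1)$ with the graded dual of $\Uc(\Delta_-)$. Translating by $\dot v$, we obtain a $T$-equivariant isomorphism
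$$\Uf_{v\Delta_-}\to\Omega_v,\qquad u\mapsto(u\dot v\xi_j)_j.$$
Let $S_v\subseteq\Omega_v$ be the closed subscheme corresponding to $\Uf_{\Delta_-\cap v\Delta_-}$.

\begin{lem}\label{lem:strata}
Let $g\in B^-\dot v'B^+$. Then $gB^+\in S_v$ if and only if $v'=v$. If $gB^+\in\Omega_v$, then $v'\leq v$.
\end{lem}
\begin{proof}
Apply \eqref{eq:product} to $\Delta_-=(\Delta_-\cap v'\Delta_-)\sqcup(\Delta_-\cap v'\Delta_+)$. The second factor fixes each $\dot v'\xi_j$, so $gB^+\in S_{v'}$. The sets $S_v$ are pairwise disjoint, because a vector $u\dot v\xi_1$ with $u\in\Uf_{\Delta_-}(k)$ has its top component in weight $v\Lambda$. This proves the first claim. As $\Omega_1=S_1$, it follows that $\Omega_v$ meets $G/B^+$ in $\dot vB^-B^+/B^+$, and \eqref{eq:birkhoff} gives the second claim.
\end{proof}

For a closed subscheme $Z$ of a Schubert variety, set $Z^{n}:=Z\cap\bigcup_{\ell(v)\leq n}\Omega_v$.

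\begin{lem}\label{lem:truncated}
Let $n\in\Nb$.
\begin{enumerate}
\item $Z^n$ is a union of $n+1$ affine open sets.
\item For $\lambda$ dominant and $d<h_\lambda(n)$, the space $H^i(X_w^n,\Oc)_{\lambda=d}$ consists of the constants if $i=d=0$, and is zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Set $s_m:=\sum_{\ell(v)=m}\pi_v$. By Lemma~\ref{lem:strata}, at a point of $B^-\dot vB^+/B^+$ exactly one term of $s_{\ell(v)}$ is nonzero, and $s_m$ vanishes for $m<\ell(v)$. Hence $Z^n$ is the union of the affine sets $Z\cap\{s_m\neq0\}$ for $0\leq m\leq n$.

(2) By Lemma~\ref{lem:strata}, the set $X_w^m\setminus X_w^{m-1}$ is the disjoint union of the sets $X_w\cap S_v$ with $\ell(v)=m$, and each of them is closed in $X_w^m$. The variety $X_w\cap\Omega_v$ is stable under $\Uf_{\Delta_+\cap v\Delta_-}\cong\mathbf A^m$, so \eqref{eq:product} gives a $T$-equivariant isomorphism
$$X_w\cap\Omega_v\cong\mathbf A^m\times(X_w\cap S_v).$$
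By excision, the cohomology of $\Oc$ on $X_w^m$ with supports in $X_w\cap S_v$ is therefore
$$H^m_{\{0\}}(\mathbf A^m,\Oc)\otimes\Oc(X_w\cap S_v).$$

The coordinates on $\mathbf A^m$ have weights $-\beta$, for $\beta\in\Delta_+\cap v\Delta_-$. The first factor is spanned by the monomials all of whose exponents are negative, so its weights lie in $\sigma_v+Q_+$. The weights of the second factor lie in $Q_+$. Thus, for $m>n$, this local cohomology vanishes in $\lambda$-degree $d$, and restriction from $X_w^m$ to $X_w^{m-1}$ is an isomorphism on cohomology in that degree. Since $X_w^m=X_w$ for large $m$, we conclude by \eqref{eq:mathieu}.
\end{proof}

\section{Homogeneous nilpotent elements}

Throughout this section and the next, $\lambda$ denotes a spherical form, $J:=J_\lambda$, and $c>0$. Note that $\g_{\lambda=-c}\subseteq\n^-$.

\begin{lem}\label{lem:borel}
Let $g\in G$.
\begin{enumerate}
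\item An element $x\in\g$ lies in $\Ad(g)\bo^+$ if and only if $xg\xi_j\in kg\xi_j$ for all $j$.
\item Let $\e\subseteq\g_{\lambda=-c}\cap\Ad(g)\bo^+$. Then $\supp(\Ad(l)\e)\subseteq\Delta_-\cap w\Delta_+$ for some $w\in\Wc$ and some product $l$ of root elements $x_\gamma(t)$ with $\gamma\in\Delta_J\cap\Delta_-$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may take $g=1$. The condition says that the component of $x$ in $\n^-$ kills every $\xi_j$. By \eqref{eq:weyl}, this means that this component is zero.

(2) Write $g\in u\inv\dot wB^+$ with $u\in U^-$. Then $\Ad(u)\e$ is supported in $\Delta_-\cap w\Delta_+$. Express $u$ as a product of negative root elements, and let $l$ be obtained by deleting those whose root is not in $\Delta_J$. For $x\in\e$, the component of $\Ad(u)x$ of $\lambda$-degree $-c$ is $\Ad(l)x$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $x\in\g_{\lambda=-c}$ with $x^p=0$. Then $x\in\Ad(g)\bo^+$ for some $g\in G$.
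\end{prop}
\begin{proof}
Let $D$ be the derivation of $R$ defined by $x$. It satisfies $D^p=0$ and lowers $\lambda$-degrees by $c$, where we extend $\lambda$ linearly to $\h_\Zb^*$.

For $w\in\Wc$, the annihilators of the spaces $\sum_{i<p}x^iV_j(w)$ form a $D$-stable, $\lambda$-graded ideal of $R$. Since $x$ is a polynomial in the $f_i^{(n)}$, these spaces lie in $V_j(w')$ for some $w'$ independent of $j$. We thus obtain a chain of closed subschemes
$$X_{w_1}\subseteq Z_1\subseteq X_{w_2}\subseteq Z_2\subseteq\cdots$$
such that $D$ acts on the structure sheaf of each $Z_m$.

Suppose that $D$ vanishes at a closed point $y=gB^+$ of some $Z_m$, in the sense that $(Df)(y)=0$ for all local functions $f$. Applying this to quotients of elements of $V_j^*$ gives $xg\xi_j\in kg\xi_j$ for all $j$, and we are done by Lemma~\ref{lem:borel}(1). We therefore assume that $D$ vanishes nowhere, and seek a contradiction. Consider the complex of sheaves
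$$\Kc:\qquad\Oc\xrightarrow{D}\Oc\xrightarrow{D^{p-1}}\Oc\xrightarrow{D}\Oc\xrightarrow{D^{p-1}}\cdots$$
on $Z_m$, starting in degree $0$.

\smallskip
\emph{Step 1: the hypercohomology $\mathbf H^i(Z_m^n,\Kc)$ vanishes for $i>n$.}
Let $\mathcal A$ be the ring of an affine open subset of $Z_m$. At each closed point $y$ of this subset, some $f\in\mathcal A$ satisfies $f(y)=0$ and $(Df)(y)\neq0$. Then $D^{p-1}(f^{p-1})$ takes the nonzero value $(p-1)!\,(Df)(y)^{p-1}$ at $y$. Hence there is a relation $\sum_ib_ia_i=1$ in $\mathcal A$ with $a_i=D^{p-1}z_i$. Since $D$ kills $a_i$ and $b_i^p$, the element $z:=\sum_ib_i^pa_i^{p-1}z_i$ satisfies $D^{p-1}z=1$.

The span $F$ of $z,Dz,\dots,D^{p-1}z$ is a free module over the Hopf algebra $k[D]/(D^p)$, and hence so is $\mathcal A\otimes F$. The maps $a\mapsto a\otimes1$ and $a\otimes f\mapsto af$ exhibit $\mathcal A$ as a direct summand of $\mathcal A\otimes F$. So the sections of $\Kc$ over an affine open set form a complex that is exact in positive degrees. The claim follows by computing with the cover of Lemma~\ref{lem:truncated}(1).

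\smallskip
\emph{Step 2: passage to the limit.}
By Lemma~\ref{lem:growth}, we may fix $n$ with $h_\lambda(n)>(n+2)pc$. For $Z=Z_m$ or $Z=X_{w_m}$, let $C_d(Z)$ be the part of $\lambda$-degree $d$ of the alternating \v Cech complex of $\Oc$ for the finite affine cover $(Z\cap\Omega_v)_{\ell(v)\leq n}$ of $Z^n$. Set
$$C_d:=\varprojlim_mC_d(Z_m)=\varprojlim_mC_d(X_{w_m}).$$
The transition maps are surjective. The Milnor exact sequence and Lemma~\ref{lem:truncated}(2) then show, for $d<h_\lambda(n)$, that $C_d$ is exact if $d\neq0$, while the cohomology of $C_0$ is $k$, placed in degree $0$.

\smallskip
\emph{Step 3: the contradiction.}
Set $d_{2i}:=ipc$ and $d_{2i+1}:=ipc+c$, and let $d:=d_{n+2}$, so that $d<h_\lambda(n)$. Let $K$ be the total complex of
$$C_{d-d_0}\xrightarrow{D}C_{d-d_1}\xrightarrow{D^{p-1}}C_{d-d_2}\xrightarrow{D}\cdots.$$
By Step 2, all columns are exact except column $n+2$, which is $C_0$. Hence $H^{n+2}(K)=k$.

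On the other hand, $K$ is the inverse limit, with surjective transition maps, of the analogous complexes $K(Z_m)$. Each $K(Z_m)$ is a direct summand of the \v Cech complex computing $\mathbf H^*(Z_m^n,\Kc)$. By Step 1, it has no cohomology in degrees $n+1$ and $n+2$. The Milnor sequence now gives $H^{n+2}(K)=0$, a contradiction.
\end{proof}

\section{Commuting elements}\label{sec:commuting}

A subspace $\e$ of $\g$ is {\bf elementary} if $[\e,\e]=0$ and $x^p=0$ for all $x\in\e$. We now extend Proposition~\ref{prop:fixed} to elementary subspaces, for large $p$.

In this section $A$ is symmetrisable. Fix a $\Wc$-invariant even integral form $(\cdot|\cdot)$ on $Q$ with $(\alpha_i|\alpha_i)>0$ for all $i$. Write $N(z):=(z|z)$ and $M:=\max_iN(\alpha_i)$. Real roots satisfy $2\leq N\leq M$, and imaginary roots satisfy $N\leq0$. Recall that if $\alpha\neq-\beta$ are real roots with $(\alpha|\beta)<0$, then $\alpha+\beta\in\Delta$.

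A {\bf slice} is a prenilpotent set on which some spherical form takes a constant nonzero value.

\begin{lem}\label{lem:slice}
There is a constant $\kappa>0$, depending only on $A$, such that every slice $\Psi$ satisfies:
\begin{enumerate}
\item $|(\alpha|\beta)|\leq M$ for all $\alpha,\beta\in\Psi$;
\item $N(\beta_1+\dots+\beta_n)\geq\kappa n^2$ for all $\beta_1,\dots,\beta_n\in\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha\neq\beta$ in $\Psi$. If $(\alpha|\beta)>0$, then $\alpha-\beta$ is a root killed by a spherical form, hence real. If $(\alpha|\beta)<0$, then $\alpha+\beta\in\overline\Psi$ is real. In all cases $N(\alpha\pm\beta)>0$, which gives (1).

As $N(\alpha-\beta)>0$, an element of $\Psi$ is determined by its products with a maximal linearly independent subset of $\Psi$. Hence $|\Psi|\leq(2M+1)^{|I|}$, and slices have only finitely many Gram matrices. It thus suffices to prove (2) for a fixed $\Psi$.

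In the sum $\beta_1+\dots+\beta_n$, repeatedly replace two terms with negative product by their sum. We end up with $r$ elements of $\overline\Psi$ with pairwise nonnegative products, so the value of $N$ is at least $r^2/|\overline\Psi|$. Since $\overline\Psi$ is finite and a linear form is constant and nonzero on $\Psi$, the ratio $n/r$ is bounded in terms of $\Psi$.
\end{proof}

\begin{lem}\label{lem:pair}
Assume that $p>M$. Let $\alpha,\beta$ be real roots of $\lambda$-degree $-c$ such that $[e_\alpha,e_\beta]=0$ in $\g$. Then $(\alpha|\beta)\geq-M^3$.
\end{lem}
\begin{proof}
Suppose that $(\alpha|\beta)<-M^3$. By Lemma~\ref{lem:slice}(1), the pair $\{\alpha,\beta\}$ is not prenilpotent. The element $x:=e_\alpha+e_\beta$ satisfies $x^p=0$.

Choose a linear form $\eta$ that vanishes at $\alpha-\beta$, but at no root of $\Delta_J$ outside $\Rb(\alpha-\beta)$. After applying an element of $\Wc_J$, we may assume that $\eta(\alpha_j)\geq0$ for $j\in J$. Replacing $\lambda$ by $\lambda+t\eta$ for small $t>0$, and adjusting $c$, we may then assume that $\Delta_J\subseteq\Rb(\alpha-\beta)$.

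By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:borel}(2), some $\Ad(l)x$ has prenilpotent support, and necessarily $l\neq1$. Hence $\Delta_J=\{\pm\gamma\}$ and $l=x_\gamma(t)$ with $t\neq0$. Up to exchanging $\alpha$ and $\beta$, we have $\alpha=\beta+n\gamma$ for a positive integer $n$. From $n^2N(\gamma)=N(\alpha-\beta)>M^3$ we get $n>M$. The identity
$$N(\beta+j\gamma)=(1-\tfrac jn)N(\beta)+\tfrac jnN(\alpha)-j(n-j)N(\gamma)$$
now gives $N(\beta+\gamma)\leq0$ and $N(\beta-\gamma)>M$.

The component of $\Ad(l)x$ of degree $\beta+\gamma$ is $t[e_\gamma,e_\beta]$. It vanishes, because $\beta+\gamma$ is not a real root. Also $[e_{-\gamma},e_\beta]=0$, because $\beta-\gamma$ is not a root. Hence $p$ divides $\la\beta,\gamma^\vee\ra$. Since $N(\beta)\la\gamma,\beta^\vee\ra=N(\gamma)\la\beta,\gamma^\vee\ra$ and $p>M$, it also divides $\la\gamma,\beta^\vee\ra$.

Likewise, $e_\alpha$ commutes with both $e_\beta$ and $e_{-\beta}$, since $n\gamma$ is not a root. So $p$ divides $\la\alpha,\beta^\vee\ra=2+n\la\gamma,\beta^\vee\ra$. Thus $p=2$, contradicting $p>M$.
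\end{proof}

\begin{lem}\label{lem:polytopes}
Assume that $p>M$. Let $y,y'\in\g_{\lambda=-c}$ be commuting elements whose supports are slices. Then $(\alpha|\beta)\geq-10M^3$ for all $\alpha\in\supp(y)$ and $\beta\in\supp(y')$.
\end{lem}
\begin{proof}
Let $P,P'$ be the convex hulls of the two supports. A vertex $z$ of $P+P'$ has a unique expression $z=\alpha+\beta$ with $\alpha\in P$ and $\beta\in P'$, and these are vertices. The component of $[y,y']$ of degree $z$ is therefore a nonzero scalar times $[e_\alpha,e_\beta]$. By Lemma~\ref{lem:pair}, we have $N(z)\geq-2M^3$.

Let $z_0$ minimise $N$ on $P+P'$. It lies in the relative interior of a face $F+F'$, where $F,F'$ are faces of $P,P'$. Write $z_0=a+b$ with $a\in F$ and $b\in F'$. By minimality, the direction space of $F+F'$ is orthogonal to $z_0$, and $N$ is positive semidefinite on it. If $z=\alpha+\beta$ is a vertex of $F+F'$, then $\alpha-a$ and $\beta-b$ lie in this direction space. Using Lemma~\ref{lem:slice}(1), we get
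$$N(z)-N(z_0)=N(z-z_0)\leq2N(\alpha-a)+2N(\beta-b)\leq16M.$$
So $N\geq-2M^3-16M$ on all of $P+P'$. For arbitrary $\alpha\in\supp(y)$ and $\beta\in\supp(y')$, this gives $2(\alpha|\beta)\geq-2M^3-18M\geq-20M^3$.
\end{proof}

We now fix an integer $p_0>M$ such that
\begin{equation}\label{eq:p0}
\kappa n^2-20M^3n>M\quad\text{for all }n\geq p_0.
\end{equation}
We take it large enough that the same conditions hold for each submatrix $A_J$.

\begin{prop}\label{prop:elementary}
Assume that $p\geq p_0$, and let $\e\subseteq\g_{\lambda=-c}$ be elementary. Then $\e\subseteq\Ad(g)\bo^+$ for some $g\in G$.
\end{prop}
\begin{proof}
For $w\in\Wc$, consider the slice $\Psi_w:=\{\alpha\in w\Delta_+\mid\lambda(\alpha)=-c\}$. The space $\g_{\Psi_w}$ is stable under the Borel subgroup $B_w\supseteq T$ of $L_J$ with roots $\Delta_J\cap w\Delta_+$. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:borel}(2), each element of $\e$ is $G_J$-conjugate into some $\g_{\Psi_w}$.

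We argue by induction on $\dim\e$. Write $\e=\e'\oplus kx$. After conjugating $\e$, we may assume that $x\in\g_\Psi$ with $\Psi=\Psi_w$. We shall integrate $x$ to a curve in $G$ centralising $\e$.

\smallskip
\emph{Step 1: an exponential.}
Say that an element of $\Uc(\overline\Psi)$ has \emph{level} $n$ if it has $\lambda$-degree $-nc$. By Lemma~\ref{lem:slice}(2) and \eqref{eq:p0}, all roots of $\overline\Psi$ have level less than $p$. We claim that for each $y\in\g_\Psi$ there is a unique $E(y)\in\Uf_{\overline\Psi}(k)$ whose component of level $n$ is $y^n/n!$ for all $n<p$.

For $1\neq u\in\Uf_{\overline\Psi}(k)$, the lowest component of $u-1$ is primitive, hence has level less than $p$. This gives uniqueness. For existence, suppose that $u=\sum_nu_n$ has the required components in the levels below $m$, where $1\leq m<p$. Then $y^m/m!-u_m$ is primitive, say equal to $\sum_\beta a_\beta e_\beta$. Multiplying $u$ by $\prod_\beta x_\beta(a_\beta)$ corrects level $m$. This proves the claim.

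The construction only uses roots in the closure of $\supp(y)$. If $E(y)=\sum_nu_n$, then $E(ty)=\sum_nt^nu_n$. Thus $t\mapsto E(ty)$ is an algebraic curve in $\Uf_{\overline\Psi}$ with tangent vector $y$ at $t=0$.

Over $\Cb$, the bracket of two real root vectors is nonzero whenever the sum of their roots is a root. So $\g(A)_{\overline\Psi}$ is generated by $\g(A)_\Psi$, and is thus normalised by the root vectors of $B_w$. It follows that $B_w$ acts on $\Uc(\overline\Psi)$ by Hopf automorphisms preserving levels. By uniqueness,
\begin{equation}\label{eq:equivariance}
\Ad(b)E(y)=E(\Ad(b)y)\qquad(b\in B_w).
\end{equation}

\smallskip
\emph{Step 2: $E(tx)$ centralises $\e$.}
Let $x'\in\e$, say $x'\in\Ad(l)\g_{\Psi_{w'}}$ with $l\in G_J$. By the Bruhat decomposition of $L_J$, we have $l\in b\dot vB_{w'}$ for some $b\in B_w$ and $v\in\Wc_J$. Then $y:=\Ad(b\inv)x$ is supported in $\Psi_w$, and $y':=\Ad(b\inv)x'$ is supported in $\Psi_{vw'}$. By \eqref{eq:equivariance}, it suffices to show that $E(ty)=\sum_nt^nu_n$ fixes $y'$. We have
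$$\Ad(E(ty))y'=\sum_nt^n\ad(u_n)y'.$$
For $0<n<p$, the term $\ad(u_n)y'=(\ad y)^ny'/n!$ is zero. For $n\geq p$, its support consists of sums $\beta+\beta_1+\dots+\beta_n$ with $\beta\in\supp(y')$ and $\beta_i\in\supp(y)$. By Lemmas~\ref{lem:slice} and~\ref{lem:polytopes}, such a sum satisfies $N\geq\kappa n^2-20M^3n>M$, so it is neither zero nor a root. These terms therefore vanish as well.

\smallskip
\emph{Step 3: a common fixed point.}
Let $H\subseteq\Uf_{\overline\Psi}$ be the closed subgroup generated by the elements $E(tx)$, $t\in k$. It is connected and unipotent, and it centralises $\e$. Hence it preserves
$$Y:=\{gB^+\mid\e'\subseteq\Ad(g)\bo^+\},$$
which is nonempty by induction. Since $\overline\Psi\subseteq w\Delta_+$, the group $H$ acts algebraically on each projective variety $\dot wX_v$. Choose $v$ such that $Y\cap\dot wX_v\neq\varnothing$. This set is closed by Lemma~\ref{lem:borel}(1), so Borel's fixed point theorem provides an $H$-fixed point $gB^+\in Y$. Differentiating the relation $E(tx)g\xi_j\in kg\xi_j$ at $t=0$ gives $x\in\Ad(g)\bo^+$, again by Lemma~\ref{lem:borel}(1).
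\end{proof}

\section{Instability}

From now on $k$ is only assumed to be perfect. In this section, $A$ is any generalised Cartan matrix that is not of finite type. For $\lambda$ dominant, set
$$q(\lambda):=\min\{\lambda(\gamma)\mid\gamma\in\Delta_+^{im}\}.$$
By Dickson's lemma, a subset of $Q_+$ has finitely many minimal elements for the coordinatewise order. So the minimum can be taken over a fixed finite set $\Gamma_0\subseteq\Delta_+^{im}$. In particular, $q$ is continuous and positively homogeneous, and $q(\lambda)>0$ if and only if $\lambda$ is spherical.

\begin{lem}\label{lem:instability}
Let $\lambda$ be spherical, $J:=J_\lambda$ and $\varepsilon\in\{\pm1\}$. Let $\e\subseteq\g_{\lambda=\varepsilon}$ be elementary. Assume that $\dim\e\leq1$, or that condition {\rm(b)} of the Main Theorem holds. Then there are $l\in G_J$ and a linear form $\mu$ such that:
\begin{enumerate}[label=(\roman*)]
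\item $\mu>0$ on $\supp(\Ad(l)\e)$;
\item for all small $t>0$, the form $\lambda+t\mu$ is dominant and $\varepsilon q(\lambda+t\mu)\leq\varepsilon q(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\Gamma:=\{\gamma\in\Delta_+^{im}\mid\lambda(\gamma)=q(\lambda)\}$ is finite and $\Wc_J$-stable. It suffices to find $l$ and $\mu$ satisfying (i) and such that $\varepsilon\mu\leq0$ on $\Gamma$. Indeed, after applying an element of $\Wc_J$ we also have $\mu(\alpha_j)\geq0$ for $j\in J$, and (ii) follows by evaluating on $\Gamma_0$. Using $\omega$, we may further assume that $\varepsilon=-1$.

Let $F$ be the direct sum of the Weyl modules of $L_J$ whose highest weights are the $L_J$-dominant elements of $\Gamma$. Its weights include $\Gamma$ and lie in the convex hull of $\Gamma$. A basis of $\e$ and a basis of $F$ together form a $k$-point $\zeta$ of the $L_J$-module
$$(\g_{\lambda=-1})^{\dim\e}\oplus F^{\dim F}.$$
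Let $S$ be the second summand. For $l\in L_J$ and a cocharacter $\mu$ of $T$, the limit $\lim_{t\to0}\mu(t)l\zeta$ exists and lies in $S$ if and only if $\mu>0$ on $\supp(\Ad(l)\e)$ and $\mu\geq0$ on $\Gamma$.

Over an algebraic closure of $k$, Proposition~\ref{prop:fixed} or~\ref{prop:elementary}, combined with Lemma~\ref{lem:borel}(2), yields $l$ and $w$ with $\supp(\Ad(l)\e)\subseteq w\Delta_+$. Since $\Gamma\subseteq w\Delta_+$, any cocharacter that is positive on $w\Delta_+$ gives such a limit. Thus the closure of the orbit of $\zeta$ meets $S$. As $k$ is perfect, Kempf's theorem \cite[Theorem~4.2]{KeI} provides a cocharacter of $L_J$ defined over $k$ along which $\zeta$ tends to a point of $S$. This cocharacter is $G_J$-conjugate into $T$, which gives $l$ and $\mu$ over $k$.
\end{proof}

\section{Restricted subalgebras}

\begin{prop}\label{prop:parabolic}
Let $\s$ be as in the Main Theorem. Then $\s$ is $G$-conjugate into $\pa_J^+$ for some spherical $J$.
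\end{prop}
\begin{proof}
We argue by induction on $|I|$, and may assume that $A$ is not of finite type.

Suppose first that a conjugate of $\s$ lies in $\pa_K^+$ for some $K\neq I$. Its projection to $\lv_K$ is a restricted subalgebra of the Kac--Moody algebra of $A_K$. By induction, this projection is $G_K$-conjugate into $\pa_J^+\cap\lv_K$ for some spherical $J\subseteq K$. The kernel of the projection is $G_K$-stable and lies in $\n^+$, so we are done.

Suppose now that no conjugate of $\s$ lies in any $\pa_K^+$ with $K\neq I$. We shall reach a contradiction. Call a pair $(\s',\lambda)$ \emph{admissible} if $\s'$ is conjugate to $\s$, the form $\lambda$ is dominant, and $\lambda\geq-1$ on $\supp(\s')$. For each $i$, this support contains a negative root involving $\alpha_i$, so that $\lambda(\alpha_i)\leq1$. The supremum $q_0$ of $q(\lambda)$ over admissible pairs is thus finite. It is positive, as one sees by taking a small multiple of the height.

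Choose admissible pairs $(\s_n,\lambda_n)$ with $\lambda_n\to\lambda$ and $q(\lambda)=q_0$. Then $\lambda$ is spherical. For large $n$ we have $\lambda_n\geq\lambda/2$ on $Q_+$, so the sets $\supp(\s_n)\cap\Delta_-$ lie in a fixed finite set by Lemma~\ref{lem:growth}. Along a subsequence they are constant. Hence there is an admissible pair $(\s',\lambda)$ with $q(\lambda)=q_0$.

Let $\e$ be the projection of $\s'$ to $\g_{\lambda=-1}$. If $x,y\in\s'$ have projections $\bar x,\bar y$, then $[\bar x,\bar y]$ and $\bar x^p$ are the components of $[x,y]$ and $x^p$ of $\lambda$-degrees $-2$ and $-p$. They vanish by admissibility, so $\e$ is elementary.

Let $l$ and $\mu$ be given by Lemma~\ref{lem:instability}. For small $t>0$, the form $\lambda':=\lambda+t\mu$ is dominant, satisfies $q(\lambda')\geq q_0$, and is strictly greater than $-1$ on the finite set $\supp(\Ad(l)\s')$. Thus $(\Ad(l)\s',r\lambda')$ is admissible for some $r>1$, contradicting the definition of $q_0$.
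\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Proposition~\ref{prop:parabolic} to $\s$ and to $\omega(\s)$. We find that $\s$ lies in a conjugate of $\pa_J^+$ and in a conjugate of $\pa_K^-$, with $J$ and $K$ spherical. By the Birkhoff decomposition, $\s$ is conjugate into $\pa_J^+\cap\Ad(\dot w)\pa_K^-$ for some $w\in\Wc$. This intersection is $\h\oplus\g_\Psi$, where
$$\Psi:=(\Delta_+\cup\Delta_J)\cap w(\Delta_-\cup\Delta_K).$$
The set $\Psi$ is closed. It lies in the union of $\Delta_+\cap w\Delta_-$, $\Delta_J$ and $w\Delta_K$, which are finite sets of real roots.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
(1) Apply Proposition~\ref{prop:parabolic} to the restricted subalgebra generated by $x$. We may thus assume that $x\in\pa_J^+$ with $J$ spherical. The projection of $x$ to $\lv_J$ is nilpotent, hence unstable for $L_J$. By \cite[Theorem~4.2]{KeI}, it is $G_J$-conjugate into $\lv_J\cap\n^+$. So $x$ lies in a conjugate of $\n^+$, and likewise in a conjugate of $\n^-$. By the Birkhoff decomposition, it is conjugate into $\g_\Psi$ for some $\Psi=\Delta_+\cap w\Delta_-$.

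(2) For a connected linear algebraic group over $k$, every torus of its Lie algebra lies in the Lie algebra of a maximal torus \cite[\S13]{Hum}. Let $\mathfrak t$ be a finite-dimensional torus of $\g$. Arguing as in (1), and applying this fact to $L_J$, we conjugate $\mathfrak t$ into $\h\oplus\g_\Psi$ with $\Psi=\Delta_+\cap w\Delta_-$. Applying it again to $T\ltimes\Uf_\Psi$, we conjugate $\mathfrak t$ into $\h$. In particular, $\dim\mathfrak t\leq\dim\h$. Any torus is a directed union of finite-dimensional ones, and hence is itself finite-dimensional.
\end{proof}

\begin{rem}\label{rem:example}
The Main Theorem fails for $\dim\s=2$ and $p=2$. Let $k$ be algebraically closed, let $A=\left(\begin{smallmatrix}2&-m\\-1&2\end{smallmatrix}\right)$ with $m\geq4$, and set $x:=e_1+e_2$. Then $x^2=[e_1,e_2]$ is a root vector for the real root $\alpha_1+\alpha_2$. Hence $x^4=0$, and $kx+kx^2$ is a restricted subalgebra.

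By \cite{CM}, a finite closed set of real roots of $A$ is either nilpotent or of the form $\{\pm\alpha\}$. The conclusion of the Main Theorem would thus place $x$ in a conjugate of $\bo^-$. Then $\Ad(u)x$ would be supported in some $w\Delta_-$, for some $u\in U^+$. But this support contains $\alpha_1$ and $\alpha_2$, which is impossible because $\Wc$ is infinite.
\end{rem}

\section{Torsion in maximal Kac--Moody groups}

We use the following properties of $\widehat G$ (see \cite[\S3]{Rou} and \cite[Chapter~8]{book}). It contains $G$ and $\widehat U:=\Uf_{\Delta_+}(k)$, and $T\widehat U$ is the Borel subgroup of a BN-pair. The unipotent radical of the standard parabolic subgroup of type $J$ is $\widehat U_J:=\Uf_{\Delta_+\setminus\Delta_J}(k)$. It is normalised by $G_J$, which acts on it through $\Ad$. By \eqref{eq:product}, it consists of the $u\in\widehat U$ such that $\supp(u-1)$ avoids $\sum_{j\in J}\Nb\alpha_j$.

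When $k$ is finite, $\widehat G$ is locally compact and $\widehat U$ is an open pro-$p$ subgroup, topologised as a subset of $\prod_\beta\Uc(\Delta_+)_\beta$. A finite subgroup of $\widehat G$ fixes a point in the Davis realisation of the building, so it is conjugate into a spherical standard parabolic subgroup. The latter has $\widehat U$ as a Sylow pro-$p$ subgroup. Hence every element of order $p$ is conjugate into $\widehat U$.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(1) We may assume that $k$ is algebraically closed. Let $1\neq u\in\Uf_{\Delta_+^{im}}(k)$. Choose a dominant $\lambda$ that is injective on $Q$, and let $\beta\in\supp(u-1)$ have least $\lambda$-degree. Then $u_\beta$ is primitive, so $\beta\in\Delta_+^{im}$. The component of $u^n$ of degree $\beta$ is $nu_\beta$, so $u^n\neq1$ if $p\nmid n$.

Suppose that $u^p=1$. Then $(u-1)^p=0$, and hence $u_\beta^p=0$. Apply Proposition~\ref{prop:fixed} and Lemma~\ref{lem:borel}(2) to $\omega(u_\beta)$. As $J_\lambda=\varnothing$, they show that $\beta$ is real, a contradiction. So the group has no element of prime order.

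(2) Let $\mathcal C$ be the intersection of $\widehat U$ with the closure of the conjugacy class of $u$. It is compact and nonempty, and its elements satisfy $z^p=1$. Call a pair $(z,\lambda)$ \emph{admissible} if $z\in\mathcal C$, the form $\lambda$ is dominant, and $\lambda\geq1$ on $\supp(z-1)$. For instance, $(z,\height)$ is admissible. Replacing each $\lambda(\alpha_i)$ by $\min\{\lambda(\alpha_i),1\}$ preserves admissibility and does not increase $q$. The admissible pairs with $\lambda(\alpha_i)\leq1$ for all $i$ form a compact set. Hence some admissible pair $(z,\lambda)$ minimises $q(\lambda)$. We have $z\in\widehat U_J$ for $J:=J_\lambda$, and it remains to show that $J$ is not spherical.

Suppose that it is, so that $q(\lambda)>0$. Since $z$ is group-like, each component $z_\beta$ with $\lambda(\beta)=1$ is primitive. Their sum $y$ therefore lies in $\g_{\lambda=1}$, and $(z-1)^p=0$ gives $y^p=0$. Apply Lemma~\ref{lem:instability} to $\e:=ky$, and set $z':=lzl\inv\in\mathcal C$.

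For small $t>0$, the dominant form $\lambda':=\lambda+t\mu$ satisfies $q(\lambda')\leq q(\lambda)$, and it is strictly greater than $1$ on the finitely many minimal elements of $\supp(z'-1)$. Being dominant, it is then bounded below on $\supp(z'-1)$ by some $r>1$. Thus $(z',\lambda'/r)$ is admissible and $q(\lambda'/r)<q(\lambda)$, a contradiction.

(3) Here $I$ is the only non-spherical set, and $\widehat U_I=\{1\}$. By (2), the conjugacy class of any element of order $p$ accumulates at $1$. On the other hand, let $\Gamma$ be a cocompact lattice, and write $\widehat G=K\Gamma$ with $K$ compact. The $\Gamma$-conjugacy class of an element of $\Gamma$ is closed, and hence so is its $\widehat G$-conjugacy class. So $\Gamma$ has no element of order $p$.

Conversely, let $\Gamma$ be a lattice with no element of order $p$. Its point stabilisers in $\widehat G/\widehat U$ are finite $p$-groups, hence trivial. All $\widehat U$-orbits in $\Gamma\backslash\widehat G$ therefore have the same positive volume. There are thus finitely many of them, and $\Gamma$ is cocompact.
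\end{proof}

\end{document}
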